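# A short proof of local quadratic convergence for transition operator IRLS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kümmerle, Maggioni and Tang proved that an iteratively reweighted least squares (IRLS) method recovers an incoherent rank-$r$ matrix $A\in\mathbb R^{n\times n}$, locally and at a quadratic rate, from about $rn\log(nT)$ random entries of $A,\dots,A^T$. We give a short, self-contained proof of their theorem for both of their sampling models. It needs no perturbation theory for singular subspaces, no earlier results on IRLS and no imported concentration inequality. It also gives explicit constants and removes the condition number from the radius and the rate.

## 1. Introduction

### Known results

The result in question is Theorem IV.1 of [KMT]. It builds on the local analyses of IRLS for sparse vectors [DDFG], low-rank recovery [KS] and matrix completion [KV]. The only proof I know is the original one, which has five stages:

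1. A two-sided restricted isometry property on the tangent space at the solution. This takes one matrix Bernstein computation for each sampling model, together with a bound on repeated samples.
2. A perturbation argument that transfers this property to the tangent space at the truncated iterate.
3. A null space property on that moving tangent space.
4. A one-step error bound, imported from [KV, Lemmas B.8 and B.9].
5. An estimate based on Wedin's theorem, which shows that the smoothing parameter keeps decreasing.

Later papers treat other problems. Ghosh, Tasissa and Kümmerle [GTK] adapt the strategy of [KV] to distance geometry. Kümmerle and Maly [KM] obtain a quadratic rate, with no condition number, for row-sparse low-rank matrices. They assume a restricted isometry property over all such matrices, which entrywise sampling lacks. Kümmerle, Masak and Stöger [KMS] prove linear rates for nuclear norm IRLS.

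### What is new

Let $L$ be the target block Hankel matrix and $\delta$ the current error. After rescaling, the weight operator has the form $Z\mapsto PZQ$. The proof rests on three observations.

- **The weights nearly annihilate $L$ from each side.** The bounds $\|PL\|,\|LQ\|\le2\delta$ are immediate. The identity $PLQ=(PL)L^+(LQ)$ then supplies the quadratic term. The same bounds let us compare $P$ and $Q$ with two fixed projections, so no moving tangent space appears. This replaces stages 2 and 4, and stage 3 is needed only at $L$.
- **An IRLS step is an orthogonal projection.** Pythagoras' theorem therefore bounds its length by a multiple of the smoothing parameter. This replaces stage 5.
- **One lower eigenvalue bound serves both sampling models.** It follows from a scalar differential inequality. This replaces stage 1.

The only tools are the singular value decomposition, Weyl's inequality $|\sigma_i(X)-\sigma_i(Y)|\le\|X-Y\|$, and the inequalities of Hölder and Markov.

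Several ingredients are borrowed. Testing the normal equations against the new error is standard for IRLS [DDFG]. With orthogonal projections in place of the weights, the quadratic estimate is familiar from Riemannian optimization [WCCL]. The passage from an eigenvalue bound to a null space inequality follows [R, CC], and the comparison of the two sampling models is from [CRT]. Lemma 4 is a case of the matrix Chernoff bound [T]. Our direct proof of it uses size-biasing, as in [GG], and a differential inequality for the trace exponential, as in [MJCFT].

## 2. The theorem

We write $\|\cdot\|$ for the spectral norm, $\|\cdot\|_F$ and $\langle\cdot,\cdot\rangle$ for the Frobenius norm and inner product, $|\cdot|$ for the Euclidean norm, and $L^+$ for the pseudoinverse.

**The target.** Let $T=d_1+d_2-1$. For $n\times n$ matrices $Y_1,\dots,Y_T$, let $\mathcal H(Y_1,\dots,Y_T)$ be the $nd_1\times nd_2$ matrix whose $(b,b')$ block is $Y_{b+b'-1}$. Let $A$ have rank $r$, and put
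$$L=\mathcal H(A,A^2,\dots,A^T),\qquad \sigma=\sigma_r(L),\qquad q=n\min(d_1,d_2).$$
The blocks of $L$ are $A^{b-1}\cdot A\cdot A^{b'-1}$. So $L$ factors through $A$ and contains $A$ as a block, and therefore has rank $r$. We assume $1\le r<q$, which the statement in [KMT] needs in order to be defined. In particular $nT\ge q\ge2$.

**The samples.** Let $\mathcal I=[n]\times[n]\times[T]$. For $a=(i,j,t)\in\mathcal I$, let $B_a$ be the indicator of the positions that $(Y_t)_{ij}$ occupies in $\mathcal H(Y_1,\dots,Y_T)$, scaled to have Frobenius norm 1. These matrices form an orthonormal basis of the block Hankel matrices. We observe $(A^t)_{ij}$ for $(i,j,t)\in\Omega\subseteq\mathcal I$. The block Hankel matrices consistent with the data form the affine space $L+\mathcal N_\Omega$, where
$$\mathcal N_\Omega=\operatorname{span}\{B_a:a\in\mathcal I\setminus\Omega\}.$$

**Incoherence.** Define the orthogonal projections
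$$P_\star=I-LL^+,\qquad Q_\star=I-L^+L,\qquad \Pi Z=Z-P_\star ZQ_\star .$$
The range of $\Pi$ is the tangent space to the rank-$r$ matrices at $L$. Put
$$c_s=\frac{T(T+1)}{d_1d_2},\qquad \mu_a=\frac{nT}{c_sr}\,\|\Pi B_a\|_F^2,$$
and let $\mu_0\ge1$ be an upper bound for all the $\mu_a$. Since $d_1d_2\le(T+1)^2/4$, we have $c_s\ge2$.

**The algorithm.** Let $X=U\Sigma V^\top$ be a full singular value decomposition, with singular values $s_1\ge s_2\ge\cdots$ padded by zeros. The *weights* of $(X,\varepsilon)$ are
$$P=U\operatorname{diag}(w_i)U^\top,\qquad Q=V\operatorname{diag}(w_i)V^\top,\qquad w_i=\begin{cases}1,&s_i\le\varepsilon,\\ \varepsilon/s_i,&s_i>\varepsilon.\end{cases}$$
The algorithm TOIRLS, with rank estimate $r$, produces matrices $X_k\in L+\mathcal N_\Omega$ by
$$X_{k+1}=\operatorname*{arg\,min}_{Z\in L+\mathcal N_\Omega}\langle Z,P_kZQ_k\rangle,\qquad \varepsilon_{k+1}=\min\{\varepsilon_k,\sigma_{r+1}(X_{k+1})\},\tag{1}$$
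where $P_k,Q_k$ are the weights of $(X_k,\varepsilon_k)$.

This is Algorithm 1 of [KMT], written for $X_k=\mathcal H(\widetilde{\mathbf X}^{(k)})$ and with the objective multiplied by $\varepsilon_k^2$. The data are imposed exactly ($\lambda=0$), as in the proof there. Our scaling also makes sense when $\varepsilon_k=0$.

**Theorem 1.** *Assume one of the following.*

**(U)** *$\Omega$ is a uniformly random $m$-element subset of $\mathcal I$, where $m\ge32\,c_s\mu_0\,rn\log(nT)$. Put*
$$\beta=\frac{\mu_0}{nT},\qquad p=\frac{m}{2n^2T}.$$

**(A)** *Each $a\in\mathcal I$ belongs to $\Omega$ independently, with probability $p_a\ge\min\{1,\,16\,c_s\mu_a r\log(nT)/(nT)\}$. Put*
$$\beta=\min_a\frac{\mu_a\log(nT)}{nT},\qquad p=\min_ap_a.$$

*Then the following holds with probability at least $1-2(nT)^{-2}$. If some iterate satisfies $\varepsilon_k=\sigma_{r+1}(X_k)$ and*
$$\|X_k-L\|\le R_0:=\frac13\,\beta^{3/2}\sqrt{\frac r{q-r}}\;\sigma,$$
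*then for every $j\ge k$,*
$$\|X_{j+1}-L\|\le\min\Big\{\nu\|X_j-L\|^2,\ \tfrac13\|X_j-L\|\Big\},\qquad \nu=\frac{40\sqrt r}{p\,\sigma}.$$
*In particular, $X_j\to L$ quadratically, and the first block of $X_j$ tends to $A$.*

If $p=0$, then $R_0=0$ and the hypothesis says that $L$ has already been reached. We therefore assume $p>0$.

Theorem 1 contains [KMT, Theorem IV.1]. That theorem has the same sampling conditions with unspecified constants, and success probability $1-2n^{-2}$. Its radius is a constant times $R_0/\kappa$, where $\kappa=\sigma_1(L)/\sigma$. Its constant $\nu$ is proportional to $\kappa r$ rather than $\sqrt r$.

The hypothesis on $\varepsilon_k$ is printed there with $\sigma_r$, although the proof uses $\sigma_{r+1}$. Both readings are covered, because $\varepsilon_k\le\sigma_{r+1}(X_k)\le\sigma_r(X_k)$ always holds.

## 3. One step of the algorithm

This section is deterministic. Fix $X\in L+\mathcal N_\Omega$, put $\delta=\|X-L\|$ and $\varepsilon=\sigma_{r+1}(X)$, and let $P,Q$ be the weights of $(X,\varepsilon)$.

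**Lemma 2.** *If $\delta\le\sigma/2$, then*
$$\|PLQ\|_F\le\frac{4\sqrt r\,\delta^2}{\sigma},\qquad \|P-P_\star\|\le\frac{4\delta}\sigma,\qquad \|Q-Q_\star\|\le\frac{4\delta}\sigma .$$

*Proof.* Weyl's inequality gives $\varepsilon\le\delta$ and $s_r\ge\sigma/2$. Since $w_is_i\le\varepsilon$ and $0\le w_i\le1$,
$$\|PL\|\le\|PX\|+\|P(L-X)\|\le\varepsilon+\delta\le2\delta .$$
Likewise $\|LQ\|\le2\delta$. The first claim now follows from $\|L^+\|_F\le\sqrt r/\sigma$ and
$$PLQ=(PL)\,L^+\,(LQ).$$

Next, $w_i=1$ for $i>r$, and $s_i\ge\sigma/2$ for $i\le r$. Hence $0\le1-w_i\le2s_i/\sigma$ for all $i$, so $|(I-P)x|\le(2/\sigma)|X^\top x|$ for every vector $x$. As $X^\top P_\star=(X-L)^\top P_\star$, this gives $\|(I-P)P_\star\|\le2\delta/\sigma$. Thus both terms on the right of
$$P-P_\star=(PL)L^+-(I-P)P_\star$$
have norm at most $2\delta/\sigma$. Transposing gives the bound for $Q$. ∎

The only property of $\Omega$ that we need is that, for some $\gamma\in(0,1]$,
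$$\|P_\star EQ_\star\|_F^2\ge\gamma\|E\|_F^2\qquad\text{for all }E\in\mathcal N_\Omega.\tag{2}$$

**Proposition 3.** *Assume (2), and put*
$$\nu=\frac{8\sqrt r}{\gamma\sigma},\qquad K=\sqrt{\frac{2q}\gamma},\qquad R=\frac1{(K+1)\nu}.$$
*If $\delta\le R$, then $\langle Z,PZQ\rangle$ has a unique minimizer $X'$ on $L+\mathcal N_\Omega$, and $\delta'=\|X'-L\|$ satisfies*
$$\delta'\le\min\{\nu\delta^2,\ \delta/3,\ \varepsilon\}.$$

*Proof.* Write $[Y,Z]=\langle Y,PZQ\rangle$, a symmetric positive semidefinite form. Since $K\ge2$, we have $\delta\le\gamma\sigma/24$. For $E\in\mathcal N_\Omega$, Lemma 2 and (2) give
$$[E,E]\ge\langle E,P_\star EQ_\star\rangle-\big(\|P-P_\star\|+\|Q-Q_\star\|\big)\|E\|_F^2\ge\frac\gamma2\|E\|_F^2 .$$
So the minimizer $X'$ exists, is unique, and satisfies $[E,X']=0$ for all $E\in\mathcal N_\Omega$. We use this orthogonality twice.

First take $E=X'-L$. Then
$$\frac\gamma2\|E\|_F^2\le[E,E]=-[E,L]\le\|E\|_F\,\|PLQ\|_F ,$$
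and Lemma 2 gives $\delta'\le\|E\|_F\le\nu\delta^2$.

Now take $E=X-X'$. By Pythagoras,
$$\frac\gamma2\|E\|_F^2\le[E,E]=[X,X]-[X',X']\le[X,X]=\sum_{i\le q}(w_is_i)^2\le q\varepsilon^2 ,$$
so $\|X-X'\|\le K\varepsilon$.

These two bounds and $\delta\le R$ yield
$$(K+1)\,\delta'\le\delta\le\delta'+K\varepsilon .\tag{3}$$
Hence $\delta'\le\delta/3$ and $\delta'\le\varepsilon$. ∎

By (3), $\varepsilon=0$ forces $\delta=0$. So the unscaled weights of [KMT] become undefined only when $L$ has been recovered exactly.

## 4. Sampling

**Lemma 4.** *Let finitely many vectors $v_a\in\mathbb R^D$ satisfy $\sum_av_av_a^\top=I$, and let $\tau>0$. Let $\xi_a$ be independent Bernoulli variables with positive means $p_a\ge\min\{1,\tau|v_a|^2\}$. Then $S=\sum_a(\xi_a/p_a)\,v_av_a^\top$ satisfies*
$$\Pr\{\lambda_{\min}(S)\le1/4\}\le De^{-\tau/4}.$$

*Proof.* We first show that for every symmetric matrix $M$ and vector $u$,
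$$u^\top e^{-M-uu^\top}u\ge(1-|u|^2)\,u^\top e^{-M}u.\tag{4}$$
Consider the nonnegative functions $f(x)=u^\top e^{-xM}u$ and $g(x)=u^\top e^{-x(M+uu^\top)}u$. The derivative of $u^\top e^{-yM}e^{-(x-y)(M+uu^\top)}u$ with respect to $y$ is $f(y)g(x-y)$. Therefore
$$f(x)-g(x)=\int_0^xf(y)\,g(x-y)\,dy ,$$
and in particular $g\le f$ on $[0,1]$. Since $f$ is a nonnegative combination of exponentials, Hölder's inequality gives $f(y)\le f(0)^{1-y}f(1)^y$ on $[0,1]$. Thus
$$f(1)-g(1)\le\int_0^1f(y)f(1-y)\,dy\le f(0)f(1)=|u|^2f(1),$$
which is (4).

Now let $\Phi(\theta)=\mathbb E\operatorname{tr}e^{-\theta S}$, and let $S^a$ be $S$ with $\xi_a$ set to 1. Fix $0<\theta\le\tau$. If $\xi_a=1$, then $S^a=S$. If $\xi_a=0$, then $p_a<1$, and $\theta S^a=\theta S+uu^\top$, where $u=\sqrt{\theta/p_a}\,v_a$ satisfies $|u|^2\le\theta/\tau$. Using independence and then (4),
$$\begin{aligned}-\Phi'(\theta)&=\sum_a\mathbb E\Big[\frac{\xi_a}{p_a}\,v_a^\top e^{-\theta S}v_a\Big]=\sum_a\mathbb E\big[v_a^\top e^{-\theta S^a}v_a\big]\\&\ge\Big(1-\frac\theta\tau\Big)\sum_a\mathbb E\big[v_a^\top e^{-\theta S}v_a\big]=\Big(1-\frac\theta\tau\Big)\Phi(\theta).\end{aligned}$$
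Since $\Phi(0)=D$, integration gives $\Phi(\tau)\le De^{-\tau/2}$. If $\lambda_{\min}(S)\le1/4$, then $\operatorname{tr}e^{-\tau S}\ge e^{-\tau/4}$. Markov's inequality finishes the proof. ∎

**Proposition 5.** *Property (2) with $\gamma=p/5$ fails with probability at most $(nT)^{-2}$ under (A), and at most $2(nT)^{-2}$ under (U).*

*Proof.* Assume (A), and let $\xi_a$ be the indicator of $a\in\Omega$. Extend $(B_a)$ to an orthonormal basis of all $nd_1\times nd_2$ matrices, and put $\xi_a=p_a=1$ for the added elements. Apply Lemma 4 on the range of $\Pi$, with
$$v_a=\Pi B_a,\qquad \tau=16\log(nT),\qquad D\le(nT)^2 .$$
Its condition on the $p_a$ is exactly (A). So $\lambda_{\min}(S)>1/4$ except with probability at most $(nT)^{-2}$.

On this event, let $E\in\mathcal N_\Omega$ and $F=P_\star EQ_\star=E-\Pi E$. Whenever $\xi_a=1$ we have $\langle E,B_a\rangle=0$, and so $\langle\Pi E,v_a\rangle=-\langle F,B_a\rangle$. Hence
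$$\frac14\|\Pi E\|_F^2\le\sum_a\frac{\xi_a}{p_a}\langle\Pi E,v_a\rangle^2=\sum_a\frac{\xi_a}{p_a}\langle F,B_a\rangle^2\le\frac1p\|F\|_F^2 .$$
Therefore $\|E\|_F^2=\|\Pi E\|_F^2+\|F\|_F^2\le(5/p)\|F\|_F^2$, which is (2).

Now assume (U). Let $h(j)$ be the probability that (2), with $\gamma=p/5$, fails for a uniform $j$-element subset. Enlarging $\Omega$ shrinks $\mathcal N_\Omega$, so $h$ is nonincreasing. Let $\Omega'$ contain each index independently with probability $p=m/(2n^2T)$. This model satisfies (A), and given its size, $\Omega'$ is uniform. Since $\mathbb E|\Omega'|=m/2$, the first part and Markov's inequality give
$$(nT)^{-2}\ge\mathbb E\,h(|\Omega'|)\ge h(m)\Pr\{|\Omega'|\le m\}\ge h(m)/2 .\qquad∎$$

## 5. Proof of Theorem 1

By Proposition 5, property (2) holds with $\gamma=p/5$, with the stated probability. For this $\gamma$, the constants $\nu$ in Proposition 3 and Theorem 1 agree.

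If $p=1$, every entry is observed and every iterate equals $L$. Otherwise, in both models, $p\ge16c_s(\log2)\,r\beta\ge20\,r\beta$, so $\gamma\ge4r\beta$. We have $K+1\le\frac32K$. Also $q\le2r(q-r)$, because $r$ and $q-r$ are positive integers. Hence
$$R\ge\frac{\gamma^{3/2}\sigma}{12\sqrt{2rq}}\ge\frac{8\,(r\beta)^{3/2}\sigma}{24\,r\sqrt{q-r}}=R_0 .$$

Suppose that $\varepsilon_j=\sigma_{r+1}(X_j)$ and $\|X_j-L\|\le R$, as is the case for $j=k$. Proposition 3 gives the claimed bound on $\|X_{j+1}-L\|$, which is therefore again at most $R$. With Weyl's inequality it also gives
$$\sigma_{r+1}(X_{j+1})\le\|X_{j+1}-L\|\le\varepsilon_j ,$$
so $\varepsilon_{j+1}=\sigma_{r+1}(X_{j+1})$ by (1). The theorem follows by induction. ∎

**Remark.** The powers of $A$ were used only to show that $L$ has rank $r$. The proof thus covers every rank-$r$ block Hankel matrix, an extension also noted in [KMT]. It works on the whole ball of radius $R\ge p^{3/2}\sigma/(190\sqrt{rq})$, which grows with the sampling rate.
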